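\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\dot{\mathbf U}}
\newcommand{\B}{\dot{\mathbf B}}
\newcommand{\UA}{\mathfrak U}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\widehat G}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\begin{document}

\title{Cells in quantum affine $\mathfrak{sl}_n$ and the Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lusztig's conjectures on the cells, the distinguished elements and the asymptotic algebra of quantum affine $\mathfrak{sl}_n$, first established by McGerty. The proof uses neither affine Hecke algebras nor affine PBW bases. Its main step is an application of the Cauchy identity.
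\end{abstract}

\maketitle

\section{Introduction}

An algebra with a preferred basis has a preferred family of ideals, those spanned by basis elements, and these cut the basis into cells. Lusztig \cite{L95} determined the cells of the canonical basis of a modified quantum group $\U$ of finite type, and predicted the answer in affine type at level zero. The two-sided cells should correspond to the dominant weights $\lambda$ of the finite root system, and each should degenerate at $v=\infty$ to a matrix ring over the representation ring of a product $G_\lambda$ of general linear groups.

We know of two proofs for affine $\mathfrak{sl}_n$. McGerty \cite{M} transfers the problem to the affine Hecke algebra by means of \cite{ScV}. There he uses the cell theory of Lusztig and Shi \cite{L87}, \cite{Sh} and the computation of the asymptotic ring in \cite{Xi} or \cite{BO} (see \cite{CGLP} for a later approach through the Plancherel formula). Beck and Nakajima \cite{BN}, following \cite{B} and \cite{N}, treat all affine types. They combine Kashiwara's level zero theory \cite{K02} with an affine PBW basis as in \cite{BCP}, which contains Schur functions in imaginary root vectors. In both proofs it is a substantial prior theorem that makes the irreducible characters of $G_\lambda$ appear.

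Here we obtain these characters directly. The top matrix coefficient of a tensor product of fundamental modules is multiplicative, so its inner product with itself factors, and at $v=\infty$ it becomes the Cauchy kernel. Since the canonical basis is almost orthonormal, this forces its elements to act by Schur functions (Proposition \ref{schur}). Everything else is reduced to this one weight space by Kashiwara operators. The inputs, listed in section \ref{prelim}, are properties of canonical bases valid for any symmetric Cartan datum, and one classical fact about loop algebras.

The overall plan, from extremal weight modules to a description of the basis by triples, is that of \cite{K02} and \cite{BN}, and the statements of sections \ref{modules} and \ref{schursec} and of Proposition \ref{triples} are known from these papers and \cite{B}, \cite{N}. What we have not found in the literature is the Cauchy argument, the short proof of Proposition \ref{triples}, and the estimate which ends the proof of the main result, Theorem \ref{main}.

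We fix the terminology. Call an ideal \textit{based} if it is spanned by basis elements. Two basis elements are in the same left, right or two-sided \textit{cell} if they belong to the same based ideals of that kind. Let $c_{b,b'}^{b''}\in\mathbb Z[v,v^{-1}]$ be the structure constants. For $b$ in a two-sided cell $\mathbf c$, let $a(b)$ be the least $d\geq0$ such that $v^{-d}c_{b,b'}^{b''}\in\mathbb Z[v^{-1}]$ for all $b',b''\in\mathbf c$. The \textit{asymptotic algebra} $J_{\mathbf c}$ has a $\mathbb Z$-basis $\{t_b\colon b\in\mathbf c\}$, and the coefficient of $t_{b''}$ in $t_bt_{b'}$ is that of $v^{a(b)}$ in $c_{b,b'}^{b''}$.

\section{The modified quantum group}\label{prelim}

Let $n\geq2$, $I=\mathbb Z/n\mathbb Z$ and $X=\mathbb Z^n/\mathbb Z(1,\dots,1)$. For $i\in I$ and $\zeta\in X$ put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\zeta(i)=\zeta_i-\zeta_{i+1}$. The set $X^+$ of dominant weights and the order $\leq$ on $X$ are those of $\mathfrak g=\mathfrak{sl}_n=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. The positive definite form $Q(\zeta)=\frac12\sum\zeta_i^2-\frac1{2n}(\sum\zeta_i)^2$ satisfies
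\begin{equation}\label{Q}
Q(\zeta+k\alpha_i)-Q(\zeta)=k(k+\zeta(i)),
\end{equation}
and $Q(\mu)<Q(\lambda)$ if $\mu<\lambda$ are dominant.

Let $\A=\mathbb Z[v,v^{-1}]$ and $\K=\mathbb Q(v)$, and let $\OO\subset\K$ be the local ring at $v=\infty$. We shall often use that a bar-invariant element of $\A\cap\OO$ is an integer. Let $\U$ be the modified quantum group of affine $\mathfrak{sl}_n$ over $\K$, with idempotents $1_\zeta$ for $\zeta\in X$. Write $\UA$ for its $\A$-form, and $\sharp$ for the anti-involution which fixes each $1_\zeta$ and exchanges $E_i$ and $F_i$. An element of $1_\mu\U$ is said to have weight $\mu$. We use the following facts.

\begin{enumerate}
\item[(F1)] Lusztig's algebra $\mathbf f$, with generators $\theta_i$, has a twisted coproduct $\mathbf r$ and a symmetric form with $(x,yy')=(\mathbf r(x),y\otimes y')$. If $\mathbf r(x)=\sum x_1\otimes x_2$, then $\Delta(x^+)=\sum x_1^+K_{|x_2|}\otimes x_2^+$, where $\theta_i^+=E_i$. The canonical basis $\mathbf B$ of $\mathbf f$ is \textit{almost orthonormal}, that is, $(b,b')\in\delta_{b,b'}+v^{-1}\OO$. Monomials in the $\theta_i^{(k)}$ lie in $\mathbb N[v,v^{-1}]\mathbf B$. See \cite[1.2, 3.1.5, 14.2.3, 14.4.13]{L93}.

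\item[(F2)] The canonical basis $\B$ is an $\A$-basis of $\UA$. Its elements are bar-invariant, each lies in some $1_\mu\UA1_\zeta$, and they include $b^+1_\zeta$ for $b\in\mathbf B$ \cite[25.2]{L93}. It is stable under $\sharp$ (\cite[4.3.2]{K94}, see also \cite[3.7]{L95}).

\item[(F3)] Let $\zeta\in X$ and $\gamma\in\mathbb N^I$ with all $\gamma_i+\zeta(i)\geq0$. The left ideal $\mathfrak K(\zeta,\gamma)$ of $\UA$ generated by the $E_i^{(k)}1_\zeta$ with $k>\gamma_i$ and the $F_i^{(k)}1_\zeta$ with $k>\gamma_i+\zeta(i)$ is based. The module $T(\zeta,\gamma)=\U1_\zeta/\K\mathfrak K(\zeta,\gamma)$ is integrable, and a given element of $\B1_\zeta$ is nonzero in it for all large $\gamma$ \cite[23.3, 25.2]{L93}.

\item[(F4)] The nonzero images of $\B1_\zeta$ form a global crystal basis of $T=T(\zeta,\gamma)$, with crystal lattice their $\OO$-span \cite[2.1.2]{K94}. Letting $\gamma$ grow makes $\B$ a crystal. As for any global basis \cite[2.4]{K02}, $F_i^kT$ is spanned by the $b$ with $\varepsilon_i(b)\geq k$, and $E_i^kT$ by those with $\varphi_i(b)\geq k$. Modulo basis elements on longer $i$-strings, $F_ib=[\varepsilon_i(b)+1]\tf_ib$ and $E_ib=[\varphi_i(b)+1]\te_ib$.

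\item[(F5)] This basis of $T$ is almost orthonormal for a symmetric form $(\cdot,\cdot)_\gamma$ such that
\begin{equation}\label{adj}
(xy,y')_\gamma=v^{Q(\mu)-Q(\nu)}(y,x^\sharp y')_\gamma\qquad(x\in1_\mu\U1_\nu).
\end{equation}
As $\gamma\to\infty$ these forms converge in $\mathbb Q((v^{-1}))$ to Lusztig's inner product on $\U1_\zeta$, whose values on $\B$ lie in $\mathbb Z[[v^{-1}]]$ \cite[24.3, 26.2, 26.3]{L93}.

\item[(F6)] At $v=1$, $\mathbb C\otimes\UA$ is the modified enveloping algebra of $\mathfrak g[t^{\pm1}]$, with $E_0=e_{n1}\otimes t$. Let $u$ be a vector of weight $\lambda\in X^+$ in an integrable $\mathfrak g[t^{\pm1}]$-module, with $\mathfrak n^+[t^{\pm1}]u=0$. Then $u$ is killed by the kernel of the homomorphism from $U(\mathfrak h[t^{\pm1}])$ to Laurent polynomials which sends $h_j\otimes t^k$ to the $k$th power sum in a set $z^{(j)}$ of $\lambda(j)$ variables, for $1\leq j<n$ and $k\in\mathbb Z$. This is a consequence of Garland's identity for $\mathfrak{sl}_2$; see \cite[Proposition 1.1]{CP} or \cite[section 6]{CFK}.
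\end{enumerate}

A \textit{word} $w$ is a product of Kashiwara operators. We write $w(x)$ for its action on an integrable module, which commutes with all module maps, and $w\cdot b$ for its action on the set $\B\cup\{0\}$. Reversing $w$ and exchanging $\te_i$ with $\tf_i$ gives a word $w^\dagger$, and $w^\dagger w\cdot b=b$ whenever $w\cdot b\neq0$. In a quotient of some $T(\zeta,\gamma)$, or a sum of such quotients over different $\zeta$, let $\LL$ be the $\OO$-span of the image of $\B$. The sign $\equiv$ denotes congruence modulo $v^{-1}\LL$, or modulo $v^{-1}\OO$ for scalars. By (F4),
\begin{equation}\label{words}
w(\LL)\subset\LL,\qquad w(b)\equiv w\cdot b\quad(b\in\B).
\end{equation}

Finally, let $\UA_{\geq r}$ be the two-sided ideal of $\UA$ generated by the $1_\zeta$ with $Q(\zeta)\geq r$, and define $\UA_{>r}$ similarly. We need a weak form of the injectivity theorem of \cite{L00}.

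\begin{lemma}\label{sep}
No element of $\B$ lies in every $\UA_{\geq r}$.
\end{lemma}
\begin{proof}
An element $b\in\B1_\zeta$ specializes to a nonzero element of $U(\mathfrak g[t^{\pm1}])\otimes_{U(\mathfrak h)}\mathbb C_\zeta$. By the classical PBW theorem it stays nonzero in $U(\mathfrak g^d)\otimes_{U(\mathfrak h)}\mathbb C_\zeta$ when $t$ is evaluated at $d\gg0$ distinct points. It is then a nonzero functional on the jets, at the base point, of the line bundle on $SL_n^d/H$ defined by $\zeta$, where $H$ is the torus of $\mathfrak h$ embedded diagonally. This variety is affine, so every finite jet comes from a global section. Hence $b$ acts nontrivially on $\mathbb C[SL_n^d]$, and so on a finite dimensional module. Such a module is killed by $\UA_{\geq r}$ for large $r$.
\end{proof}

\section{The modules $V_\lambda$}\label{modules}

Our first task is to find a basis for the left module
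\[
V_\lambda=\UA1_\lambda/\UA_{>Q(\lambda)}1_\lambda\qquad(\lambda\in X^+).
\]
Let $\sigma_i$ act on vectors of weight $\zeta$ by $F_i^{(\zeta(i))}$ if $\zeta(i)\geq0$, and by $E_i^{(-\zeta(i))}$ otherwise. Let $S_i$ be the involution of $\B$ given in the same way by a power of $\tf_i$ or $\te_i$. Both act on weights by a reflection, and so preserve $Q$. The letter $\sigma$ stands for any product of the $\sigma_i$, possibly empty.

\begin{definition}
An element $b\in\B$ is \textit{interior} if $\varepsilon_i(b)>0$ and $\varphi_i(b)>0$ for some $i$. It is \textit{extremal} if none of the elements $S_{i_1}\cdots S_{i_k}b$, $k\geq0$, is interior.
\end{definition}

The next lemma is Kashiwara's construction of extremal weight modules \cite[section 8]{K94}, carried out over $\A$.

\begin{lemma}\label{extremal}
Let $P$ be the right ideal of $\UA$ generated by the $1_\zeta E_i^{(k)}1_\mu$ and $1_\zeta F_i^{(k)}1_\mu$ with $Q(\mu)>Q(\zeta)$. Then $P$ is spanned by the interior elements, and $\sigma_ib-S_ib\in P$ for $b\in\B$. The right ideal $N=\sum_\sigma\sigma P$ is spanned by the elements which are not extremal.
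\end{lemma}
\begin{proof}
By \eqref{Q}, $1_\zeta P=\mathfrak K(\zeta,\gamma)^\sharp$ with $\gamma_i=\max(0,-\zeta(i))$, so it is based. Its image in any module $T$ as in (F3) spans the $\zeta$ weight space of $\sum_i(F_i^{\gamma_i+1}T+E_i^{\gamma_i+\zeta(i)+1}T)$. By (F4), and since $\varphi_i-\varepsilon_i=\zeta(i)$ in weight $\zeta$, the basis elements in this space are the interior ones.

Let $b$ have weight $\zeta$. Basis elements of the reflected weight on $i$-strings with $\varepsilon_i+\varphi_i>|\zeta(i)|$ are interior. If $b$ is an end of its $i$-string, (F4) gives $\sigma_ib=S_ib$ modulo such elements. Otherwise $\sigma_ib$ and $S_ib$ are both combinations of such elements. The last claim follows by induction on the length of $\sigma$.
\end{proof}

Let $B_\lambda$ be the set of $b\in\B1_\lambda$ such that $b^\sharp$ is extremal.

\begin{prop}\label{V}
Let $\lambda\in X^+$.
\begin{enumerate}
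\item $B_\lambda$ is an $\A$-basis of $V_\lambda$, and the rest of $\B1_\lambda$ maps to zero.
\item All weights of $V_\lambda$ are $\leq\lambda$, and at $v=1$ the vector $1_\lambda$ is killed by $\mathfrak n^+[t^{\pm1}]$.
\item $B_\lambda$ is a union of connected components of the crystal $\B$, and each of them contains an element of weight $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{extremal}, the module $V=\UA1_\lambda/(1_\lambda N)^\sharp$ satisfies (1). Each vector $\sigma1_\lambda\in V$ is killed by the divided powers which would increase $Q$. In particular $V$ is integrable.

Put $v=1$. Then $\exp(F_i)\exp(-E_i)\exp(F_i)$ acts on each $\sigma1_\lambda$ as $\pm\sigma_i$. A root vector $e\in\mathfrak n^+[t^{\pm1}]$ belongs to a real root $\beta$, so some product $g$ of these operators conjugates it into a multiple of some $E_i$. The weight $\zeta$ of $g1_\lambda=\pm\sigma1_\lambda$ has $\zeta(i)=\langle\beta^\vee,\lambda\rangle\geq0$. By \eqref{Q} we get $E_ig1_\lambda=0$, so $e1_\lambda=0$. Hence all weights are $\leq\lambda$ at $v=1$, and the same is true of $V$ because it is free over $\A$.

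The set of weights is invariant under permutations, so $Q\leq Q(\lambda)$ on it, and $\UA_{>Q(\lambda)}$ kills $V$. Since also $1_\lambda N\subset\UA_{>Q(\lambda)}$, we have $V=V_\lambda$. This proves (1) and (2).

By \eqref{words}, the elements of $\B1_\lambda$ which vanish in $V_\lambda$ form a union of components, and therefore so does $B_\lambda$. In a component of $B_\lambda$ choose $b$ whose weight $\mu$ has $Q(\mu)$ maximal. Applying the $S_i$, we may take $\mu$ dominant. As $Q$ is strictly convex along strings, $b$ is extremal. So $b^\sharp\in B_\mu$, and (2) gives $\lambda\leq\mu\leq\lambda$.
\end{proof}

\section{Schur functions in $V_\lambda$}\label{schursec}

The weight space $1_\lambda V_\lambda$ is a quotient ring of $1_\lambda\UA1_\lambda$. We compute it by letting it act on an explicit module.

For $1\leq j<n$, let $\Lambda^j$ be the free $\A[z^{\pm1}]$-module on the $j$-element subsets $J$ of $I$, where $J$ has weight $\sum_{i\in J}\epsilon_i$. Let $E_i$ replace $i+1$ by $i$ and multiply by $z^{\delta_{i,0}}$, and let $F_i$ undo this. Both act by zero when the replacement is impossible. This is the usual fundamental $\UA$-module.

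Given $\lambda\in X^+$, choose a list $j_1,\dots,j_\ell$ in which each $j$ occurs $\lambda(j)$ times, and put
\[
M=\Lambda^{j_1}\otimes_{\A}\cdots\otimes_{\A}\Lambda^{j_\ell},\qquad m=\{1,\dots,j_1\}\otimes\cdots\otimes\{1,\dots,j_\ell\}.
\]
Let $z_a$ be the variable of the $a$th factor. The module $M$ is killed by $\UA_{>Q(\lambda)}$, and $m$ is a basis of its $\lambda$ weight space over $\A[z_1^{\pm1},\dots,z_\ell^{\pm1}]$. So $xm=\chi(x)m$ defines a ring homomorphism
\[
\chi\colon1_\lambda V_\lambda\to\A[z_1^{\pm1},\dots,z_\ell^{\pm1}].
\]

Let $G_\lambda=\prod_{j=1}^{n-1}GL_{\lambda(j)}(\mathbb C)$. Its representation ring $R_\lambda$ consists of the integral Laurent polynomials symmetric in each set $z^{(j)}=\{z_a\colon j_a=j\}$. Write $s_\kappa$ for the products of Schur polynomials, one in each $z^{(j)}$, and $\det_j$ for the product of the variables in $z^{(j)}$. The set $\G_\lambda$ of irreducible characters is obtained by multiplying the $s_\kappa$ by Laurent monomials in the $\det_j$.

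\begin{prop}\label{schur}
The map $\chi$ sends the elements of $B_\lambda$ of weight $\lambda$ bijectively onto $\G_\lambda$.
\end{prop}
\begin{proof}
\textit{Step 1: the classical limit.} At $v=1$, $\Lambda^j$ is $\bigwedge^j\mathbb C^n$ with $t$ acting as $(-1)^{j-1}z$. So $h_j\otimes t^k$ acts on $m$ by the $k$th power sum in $(-1)^{j-1}z^{(j)}$. By Proposition \ref{V}(2), the specialization of $1_\lambda V_\lambda$ is $U(\mathfrak h[t^{\pm1}])1_\lambda$, and by (F6) $\chi$ embeds it in $\mathbb C\otimes R_\lambda$. Thus the $\chi(b)$ specialize to linearly independent elements of $\mathbb C\otimes R_\lambda$. It is therefore enough to show that every element of $\G_\lambda$ is some $\chi(b)$.

\textit{Step 2: the action of $\mathbf f$.} Let $\delta=\sum_{i\in I}i$, $\mathbf f^0=\bigoplus_k\mathbf f_{k\delta}$ and $\mathbf B^0=\mathbf B\cap\mathbf f^0$. For $x\in\mathbf f_{k\delta}$ write $\chi(x)=\chi(x^+1_\lambda)$, a homogeneous polynomial of degree $k$. Write $\chi_j$ for $\chi$ when $M=\Lambda^j$. Let $\{b^*\}$ be the basis dual to $\mathbf B$, which is again almost orthonormal, and put $\phi_j(z)=\sum_{b\in\mathbf B^0}\chi_j(b)b^*\in\mathbf f^0[[z]]$.

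A term of the iterated coproduct of $x\in\mathbf f^0$ contributes to the coefficient of $m$ in $x^+m$ only if all its factors lie in $\mathbf f^0$. Since $K_\delta$ acts trivially, (F1) gives
\begin{equation}\label{product}
\chi(x)=(x,\Phi(z)),\qquad\text{where }\Phi(z)=\phi_{j_1}(z_1)\cdots\phi_{j_\ell}(z_\ell).
\end{equation}
Consider the monomials (compare the Gelfand--Graev words of \cite{KM})
\[
g_{j,k}=\bigl(\theta_j^{(k)}\theta_{j+1}^{(k)}\cdots\theta_{n-1}^{(k)}\bigr)\bigl(\theta_{j-1}^{(k)}\cdots\theta_1^{(k)}\theta_0^{(k)}\bigr).
\]
By inspection $\chi_{j'}(g_{j,1})=\delta_{j,j'}z$, and $\chi_{j'}(g_{j,k})=0$ for $k\geq2$. From $\mathbf r(\theta_i^{(k)})=\sum_{c+d=k}v^{cd}\theta_i^{(c)}\otimes\theta_i^{(d)}$, the component of $\mathbf r(g_{j,k})$ in $\mathbf f^0\otimes\mathbf f^0$ is $\sum_{c+d=k}v^{cd(\delta\cdot\delta)/2}g_{j,c}\otimes g_{j,d}$. As $\delta\cdot\delta=0$, it follows that $\chi(g_{j,k})$ is the elementary symmetric polynomial $e_k(z^{(j)})$.

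The image of $\mathbf f_{k\delta}$ in $\K\otimes V_\lambda$ is spanned by a subset of $B_\lambda$. By Step 1, its dimension is at most the number of monomials of degree $k$ in the nonzero $e_c(z^{(j)})$. The corresponding products of the $g_{j,c}$ therefore give a basis of this image, and they are bar-invariant. Expanding $b\in\mathbf B^0$ in this basis, we find
\begin{equation}\label{expand}
\chi(b)=\sum_\kappa c_{\kappa,b}\,s_\kappa,\qquad c_{\kappa,b}\text{ bar-invariant}.
\end{equation}
The $c_{\kappa,b}$ lie in $\A$ because $\chi(b)$ has coefficients in $\A$.

\textit{Step 3: the Cauchy identity.} For $M=\Lambda^j$ the image just considered has dimension one, so $\chi_j$ is nonzero on exactly one element $b_{j,k}$ of $\mathbf B\cap\mathbf f_{k\delta}$. For $k>0$ we have $\chi_{j'}(g_{j,1}^k)=\delta_{j,j'}z^k$. Hence $z^{-k}\chi_j(b_{j,k})$ is a bar-invariant unit of $\A$, that is $\pm1$, and $b_{j,k}\neq b_{j',k}$ for $j\neq j'$. So, coefficient by coefficient,
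\[
(\phi_j(z),\phi_{j'}(y))\equiv(1-zy)^{-\delta_{j,j'}}.
\]
Pairing with $\Phi$, or with any $\phi_j$, is multiplicative on $\mathbf f^0$, by \eqref{product}. Using this once on each side,
\[
(\Phi(z),\Phi(y))=\prod_{a,c}(\phi_{j_a}(z_a),\phi_{j_c}(y_c))\equiv\prod_{j_a=j_c}\frac1{1-z_ay_c}=\sum_\kappa s_\kappa(z)s_\kappa(y).
\]
On the other hand, \eqref{product} and \eqref{expand} say that $\Phi(z)=\sum_\kappa s_\kappa(z)\psi_\kappa$, where $\psi_\kappa=\sum_bc_{\kappa,b}b^*$. Therefore $(\psi_\kappa,\psi_{\kappa'})\equiv\delta_{\kappa,\kappa'}$.

Fix $\kappa$, and let $d$ be the largest degree of the $c_{\kappa,b}$. Then $(\psi_\kappa,\psi_\kappa)$ has leading term $v^{2d}$ times the sum of the squares of their coefficients of $v^d$. So $d=0$, the $c_{\kappa,b}$ are integers, and $\psi_\kappa=\pm b_\kappa^*$ for some $b_\kappa\in\mathbf B^0$. By orthogonality the $b_\kappa$ are distinct. For a suitable product $g$ of the $g_{j,k}$, the coefficient $(g,\psi_\kappa)$ of $s_\kappa$ in $\chi(g)$ is positive, while $(g,b_\kappa^*)\in\mathbb N[v,v^{-1}]$. So the sign is $+$, and $\chi(b_\kappa)=s_\kappa$.

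\textit{Step 4: determinants.} On $\Lambda^j$, the operator $\sigma_i$ applies the transposition $(i,i+1)$ to $J$, and $\sigma_0$ also multiplies by $z^{[1\in J]-[n\in J]}$, where a bracket is $1$ or $0$ according as its condition holds. On a tensor product of subsets which are totally ordered by inclusion, $\sigma_i$ acts factor by factor. Compose $\sigma_0$ with the transposition $(1,n)$ and conjugate by a permutation, both realized by $\sigma_1,\dots,\sigma_{n-1}$. For any $i\neq i'$ this gives a $\sigma$ which multiplies every $J$ by $z^{[i\in J]-[i'\in J]}$. Taking $\{i,i'\}=\{j,j+1\}$ we get $\sigma m=\det_j^{\pm1}m$.

If $b\in B_\lambda$ has weight $\lambda$, then $\sigma b\in B_\lambda$ by Lemma \ref{extremal} and Proposition \ref{V}(3), since $1_\zeta P\subset\UA_{>Q(\zeta)}$. Also $\chi(\sigma b)=\det_j^{\pm1}\chi(b)$. With Step 3, this produces all of $\G_\lambda$.
\end{proof}

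From now on we identify $1_\lambda V_\lambda$ with $\A\otimes R_\lambda$, and $\G_\lambda$ with a subset of $B_\lambda$. This subset is stable under $\sharp$. Right multiplication makes $V_\lambda$ an $\A\otimes R_\lambda$-module, and we now show that it is free, with an almost orthonormal basis.

\begin{prop}\label{free}
There is a subset $\PP_\lambda\subset B_\lambda$ containing $1_\lambda$, and there are words $w_p$ with $w_p\cdot1_\lambda=p$ for $p\in\PP_\lambda$, with the following properties.
\begin{enumerate}
\item We have $ps=w_p\cdot s$, and $(p,s)\mapsto ps$ is a bijection $\PP_\lambda\times\G_\lambda\to B_\lambda$.
\item The operators $\pi_p(x)=1_\lambda w_p^\dagger(x)$ satisfy $\pi_p(q)\equiv\delta_{p,q}$ for $p,q\in\PP_\lambda$.
\item $|\PP_\lambda|=\prod_{j=1}^{n-1}\binom nj^{\lambda(j)}$.
\item If $p,q\in\PP_\lambda$ and $p$ has weight $\nu$, then $v^{Q(\nu)-Q(\lambda)}p^\sharp q\equiv\delta_{p,q}$ in $1_\lambda V_\lambda$.
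\end{enumerate}
\end{prop}
\begin{proof}
We work in $\K\otimes V_\lambda$. First, $\LL s\subset\LL$ for $s\in\G_\lambda$. Indeed let $x\in\LL$, and suppose that the coefficients of $xs$ have largest degree $d$, attained at $b\in B_\lambda$. By Proposition \ref{V}(3) there is a word $w$ with $w\cdot b\in\G_\lambda$. As $w$ is injective on the basis elements which it does not kill, $1_\lambda w(xs)$ has a coefficient of degree $d$. But $1_\lambda w(xs)=1_\lambda w(x)s\in\OO\otimes R_\lambda$, so $d\leq0$.

For any word $w$ we now have $(w\cdot1_\lambda)s\equiv w(1_\lambda)s=w(s)\equiv w\cdot s$. The two ends are bar-invariant elements of $V_\lambda$, so
\begin{equation}\label{commute}
(w\cdot1_\lambda)s=w\cdot s.
\end{equation}
Let $C$ be the component of $1_\lambda$, and let $p=w\cdot1_\lambda\in C$. By \eqref{commute}, $w^\dagger w\cdot s=s$, so $s\mapsto ps$ is an injection $\G_\lambda\to B_\lambda$. The sets $p\G_\lambda$, $p\in C$, cover $B_\lambda$ by Proposition \ref{V}(3).

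Suppose that $q\in C$ and $e=w^\dagger\cdot q$ lies in $\G_\lambda$. Then $q=pe$, and $e\G_\lambda\subset\G_\lambda$ since $e\in C$, so $q\G_\lambda\subset p\G_\lambda$. This applies whenever $ps=qs'$, for then $(w^\dagger\cdot q)s'=s$ by \eqref{commute}. By symmetry, the sets $p\G_\lambda$ are equal or disjoint. Let $\PP_\lambda\subset C$ contain one $p$ for each of them. Then (1) holds, and $w_p^\dagger\cdot q\notin\G_\lambda$ for $p\neq q$ in $\PP_\lambda$, which gives (2).

The right side of (3) is the rank of $M$. The operators $\pi_p$ on $\K\otimes M$ commute with the $z_a$, and $\pi_p(qm)=\pi_p(q)m$. By (2), every finite principal submatrix of $(\pi_p(q))$ has nonzero determinant. So the vectors $qm$ are independent over $\K[z_1^{\pm1},\dots,z_\ell^{\pm1}]$, and $|\PP_\lambda|$ is at most the rank. Now put $v=1$ and give the $z_a$ generic complex values. Then $M$ becomes a tensor product of simple $\mathfrak g$-modules evaluated at distinct points, which is simple. It is thus generated by $m$, and so spanned by the $qm$, by (1). This proves (3).

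For $x$ of weight $\nu$ put $\langle x,y\rangle=v^{Q(\nu)-Q(\lambda)}x^\sharp y\in\K\otimes R_\lambda$. As $\PP_\lambda$ is finite and $\langle ps,qs'\rangle=s^\sharp\langle p,q\rangle s'$, there is a least $d$ with $\langle\LL,\LL\rangle\subset v^d\OO\otimes R_\lambda$. It is attained on $\PP_\lambda\times\PP_\lambda$, and $d\geq0$ as $\langle1_\lambda,1_\lambda\rangle=1$. The pairing satisfies \eqref{adj}. So if $x,y$ have weight $\nu$ and are killed by $E_i$, and $0\leq k,l\leq c=\nu(i)$, then
\[
\langle F_i^{(k)}x,F_i^{(l)}y\rangle=\delta_{k,l}\,v^{-k(c-k)}\genfrac[]{0pt}{}{c}{k}\langle x,y\rangle,\qquad v^{-k(c-k)}\genfrac[]{0pt}{}{c}{k}\equiv1,
\]
while strings with different top weights are orthogonal. A crystal lattice is compatible with the decomposition into $i$-strings. Hence $\te_i$ and $\tf_i$ are adjoint on $\LL$ modulo $v^{d-1}\OO\otimes R_\lambda$. To this modulus,
\[
\langle p,q\rangle=\langle w_p(1_\lambda),q\rangle=\langle1_\lambda,w_p^\dagger(q)\rangle=\pi_p(q)=\delta_{p,q}.
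\]
Minimality forces $d=0$, and (4) follows.
\end{proof}

\section{Cells in $\U$}

We now apply the operators $\pi_p$ on both sides of $\U$. For $p,q\in\PP_\lambda$ and $s\in\G_\lambda$, regard $qs^\sharp$ as an element of $B_\lambda\subset\B$, and put
\[
[p,s,q]=w_p\cdot(qs^\sharp)^\sharp.
\]

\begin{prop}\label{triples}
As $\lambda,p,s,q$ vary, the elements $[p,s,q]$ list $\B$ without repetition. Those with $Q(\lambda)\geq r$ span $\UA_{\geq r}$, and
\begin{equation}\label{factor}
[p,s,q]=p\,s\,q^\sharp\mod\UA_{>Q(\lambda)}.
\end{equation}
\end{prop}
\begin{proof}
Fix $r$, and let $\lambda$ range over the dominant weights with $Q(\lambda)=r$. If $Q(\zeta)=r$, Lemma \ref{extremal} gives $\sigma_i^21_\zeta=1_\zeta$ modulo $\UA_{>r}$. So the ideal $\UA_{\geq r}/\UA_{>r}$ is generated by the $1_\lambda$. By Proposition \ref{free}(1), each of its elements can be written
\begin{equation}\label{coords}
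x=\sum_\lambda\sum_{p,q\in\PP_\lambda}p\,f_{p,q}\,q^\sharp,\qquad f_{p,q}\in\A\otimes R_\lambda.
\end{equation}
On $Z=\U/\K\UA_{>r}$ define $\pi_{p,q}(x)=\pi_q(\pi_p(x)^\sharp)^\sharp\in\K\otimes R_\lambda$. This map preserves $\LL$. Since words commute with right multiplications,
\[
\pi_{p,q}(x_1fx_2^\sharp)=\pi_p(x_1)\,f\,\pi_q(x_2)^\sharp\qquad(x_1,x_2\in Z1_\lambda,\ f\in1_\lambda Z1_\lambda).
\]
The terms of \eqref{coords} which belong to $\mu\neq\lambda$ are killed by $\pi_{p,q}$, because $1_\lambda V_\mu=0$. So if the largest degree in $v$ of the $f_{p,q}$ is $d$, Proposition \ref{free}(2) shows that
\[
\pi_{p,q}(x)-f_{p,q}\in v^{d-1}\OO\otimes R_\lambda.
\]
In particular the $psq^\sharp$ are independent, and form an $\A$-basis of $\UA_{\geq r}/\UA_{>r}$.

Let $b\in\B$. By Lemma \ref{sep} there is a largest $r=r(b)$ with $b\in\UA_{\geq r}$. Write $x=b$ as in \eqref{coords}. The $f_{p,q}$ are bar-invariant and not all zero, and $d\leq0$ since $\pi_{p,q}(b)\in\LL$. So $f_{p,q}\in R_\lambda$ and $f_{p,q}\equiv\pi_{p,q}(b)$. Choose $p,q$ with $s=f_{p,q}\neq0$. By \eqref{words},
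\[
s=(w_q^\dagger\cdot(w_p^\dagger\cdot b)^\sharp)^\sharp,
\]
so $s\in\G_\lambda$ and $b=[p,s,q]$. By \eqref{words} again, $b\equiv w_p(1_\lambda)\,s\,w_q(1_\lambda)^\sharp$ in $Z$. Applying $\pi_{p',q'}$ shows that all other $f_{p',q'}$ vanish. Thus $b$ satisfies \eqref{factor}, and it is determined by its triple.

It follows that the $b$ with $r(b)=r$ map to distinct elements of our basis of $\UA_{\geq r}/\UA_{>r}$. Expand an element of $\UA_{\geq r}$ in $\B$, and consider the terms with $r(b)$ least. They cannot cancel modulo $\UA_{>r(b)}$, so they have $r(b)\geq r$. Hence $\UA_{\geq r}$ is based, and consequently every triple occurs.
\end{proof}

We can now prove Lusztig's conjectures. Let $\mathbf c_\lambda$ be the set of the $[p,s,q]$ attached to $\lambda$, and let $\mathcal D_\lambda=\{[p,1,p]\colon p\in\PP_\lambda\}$ be the set of its \textit{distinguished elements}.

\begin{theorem}\label{main}
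The two-sided cells of $\U$ are the sets $\mathbf c_\lambda$, $\lambda\in X^+$, and $1_\lambda\in\mathbf c_\lambda$. Moreover:
\begin{enumerate}
\item The left cells in $\mathbf c_\lambda$ are obtained by fixing $q$, and the right cells by fixing $p$. There are $\prod_{j=1}^{n-1}\binom nj^{\lambda(j)}$ of each. Each contains exactly one element of $\mathcal D_\lambda$, and this element is fixed by $\sharp$.
\item If $b\in\mathbf c_\lambda$ and $b=b1_\nu$, then $a(b)=Q(\lambda)-Q(\nu)$.
\item The ring $J_{\mathbf c_\lambda}$ is isomorphic to the ring of $\PP_\lambda\times\PP_\lambda$ matrices over $R_\lambda$, with $t_{[p,s,q]}$ corresponding to $s$ times the $(p,q)$ matrix unit. In particular the $t_d$, $d\in\mathcal D_\lambda$, are orthogonal idempotents with sum $1$.
\item The map $b\mapsto\sum_{d\in\mathcal D_\lambda,\,b'\in\mathbf c_\lambda}c_{b,d}^{b'}t_{b'}$ defines a homomorphism $\UA\to\A\otimes J_{\mathbf c_\lambda}$. The module of column vectors pulls back to $V_\lambda$.
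\item If $b\in\mathbf c_\lambda$ and $b=b1_\nu$, then $v^{a(b)}(1_\nu,b)\in\mathbb Z[[v^{-1}]]$. Its constant term is $1$ if $b\in\mathcal D_\lambda$, and $0$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
We compute modulo the based ideal $\UA_{>Q(\lambda)}$. By \eqref{factor},
\[
[p,s,q]\,[p',s',q']=p\bigl(s\,(q^\sharp p')\,s'\bigr)q'^{\sharp}.
\]
If $q$ has weight $\nu$, then $v^{Q(\nu)-Q(\lambda)}q^\sharp p'\equiv\delta_{q,p'}$ by Proposition \ref{free}(4). This proves (2) and (3).

Again by \eqref{factor}, the elements of $\mathbf c_\lambda$ with a fixed $q$ span a left ideal of the quotient. Conversely, given $s$ and $s'$, there is an $s''\in\G_\lambda$ such that $s'$ occurs in $s''s$, and then $[p',s',q]$ occurs in $[p',s'',p]\,[p,s,q]$ by (3). So these elements form a left cell. Since $[p,s,q]^\sharp=[q,s^\sharp,p]$ by \eqref{factor}, the rest of (1) follows from Proposition \ref{free}(3). The set $\mathbf c_\lambda$ spans a two-sided ideal of the quotient, and each left cell in it meets each right cell in it, so it is a two-sided cell.

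The map in (4) sends $b$ to its matrix on $V_\lambda$, with respect to the basis $\PP_\lambda$ over $\A\otimes R_\lambda$. This proves (4).

For (5), we may assume that $b\in1_\nu\B1_\nu$, since otherwise $(1_\nu,b)=0$ and $b\notin\mathcal D_\lambda$. Fix $T=T(\nu,\gamma)$ and put $\tau(x)=(x,1_\nu)_\gamma$. Let $\LL_k\subset T$ be the $\OO$-span of the images of those $b\in1_\nu\B1_\nu$, in any cell, with $a(b)\geq k$.

Take such an element $b=[p,s,q]\in\mathbf c_\lambda$ which is nonzero in $T$. Put $y=(qs^\sharp)^\sharp\in\B$, so that $b\equiv w_p(y)$ in $T$. As $T$ is integrable, the map $\U1_\lambda\to T$, $x\mapsto xy$, factors through some $T(\lambda,\gamma')$. Lift $w_p(1_\lambda)\in T(\lambda,\gamma')$ to an element $x\in1_\nu\U1_\lambda$ with $x-p\in v^{-1}\OO\B$. Then $w_p(y)=xy$, and by (F5)
\[
v^{a(b)}\tau(xy)=(y,x^\sharp)_\gamma\equiv\delta_{y,p^\sharp}.
\]
Here $y=p^\sharp$ precisely when $b\in\mathcal D_\lambda$. The difference $b-xy$ lies in $v^{-1}\LL$ and in the image of the based ideal $\K\UA_{\geq Q(\lambda)}$, hence in $v^{-1}\LL_{a(b)}$. Therefore
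\begin{equation}\label{estimate}
\tau(b)\in v^{-a(b)}(\delta_{y,p^\sharp}+v^{-1}\OO)+v^{-1}\tau(\LL_{a(b)}).
\end{equation}
Letting $b$ vary gives $\tau(\LL_k)\subset v^{-k}\OO+v^{-1}\tau(\LL_k)$. But $\tau(\LL_k)$ is an ideal of the discrete valuation ring $\OO$, so $\tau(\LL_k)\subset v^{-k}\OO$. Now \eqref{estimate} gives $v^{a(b)}\tau(b)\equiv\delta_{y,p^\sharp}$, and we let $\gamma\to\infty$.
\end{proof}

The proof also shows that $\UA$ acts on the two sides of $\A\mathbf c_\lambda$ by left and right matrix multiplication. These actions still commute when $v$ is replaced by a second indeterminate in one of them, which is the further property of structure constants used in \cite[section 1]{L95}.

\begin{remark}
Theorem \ref{main} contains the results on $\U$ in \cite[section 5]{M}, and the labels agree because both cells labelled $\lambda$ contain $1_\lambda$. The intermediate results of \cite{M} on the affine $q$-Schur algebra and its matrix combinatorics are neither used nor reproved here. For representatives with $\sum\lambda_i=\sum\nu_i$, part (2) reads $a(b)=\frac12\sum(\lambda_i^2-\nu_i^2)$. The factor $\frac12$ is missing from the 2002 preprint of \cite{M}. It is needed already for $n=2$ and $b=F_1E_11_0$, whose square in its cell is $(v+v^{-1})b$.
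\end{remark}

\end{document}
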